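# The Price of Fault Tolerance in the Congested Clique: Tight Bounds for Black-Box Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how many rounds a black-box compiler needs to make an arbitrary $T$-round Congested Clique algorithm tolerate $f$ adaptive node faults. For crashes the answer is
$$\Theta\Big(\min\Big\{n,\ \ T\sqrt f,\ \ \frac{T^2\log n}{\log(nT/f+\log n)}\Big\}\Big),$$
and for Byzantine faults it is $\Theta(\min\{n,Tf\})$. The upper bounds are deterministic. The lower bounds hold for randomized compilers that use arbitrary coding and exponentially many calls to the simulated algorithm. In particular, the quadratic dependence on $T$ in earlier work is necessary for black-box compilers. Against a static adversary, by contrast, $O(T\log n)$ rounds suffice.

## 1. Introduction

In the Congested Clique, $n$ nodes work in synchronous rounds. In each round every node sends $O(\log n)$ bits to every other node. We ask how much a general algorithm must slow down if $f$ nodes may fail and no input or output may be lost.

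### Previous results

The following results tolerate $\alpha n$ crashes, for any constant $\alpha<1$.

- Censor-Hillel and Soto [CS] introduced the problem. They obtained $\tilde O(n)$ rounds for every task, and small overhead for suitably structured algorithms.
- Censor-Hillel, Fischer, Gelles and Soto [CFGS] used locally decodable codes to simulate every $T$-round algorithm in $T^2\,2^{O(\sqrt{\log n}\log\log n)}$ rounds.
- The best bound we know is from [TC] (2026). It is $O(T^2\log n+T\log^2 n)$ in general, and $O(T\log^2 n)$ when node states have $O(n\log n)$ bits.

We know of no earlier lower bound for this problem. In particular, constant overhead had not been ruled out. Byzantine faults in this model have been studied for specific tasks [AMPV] and for faulty edges [FP].

### New results

Fix $\alpha\in(0,1)$. Throughout, $n$ is large, $1\le T\le n$ and $1\le f\le\alpha n$. Constants may depend on $\alpha$, and $S_0$ is a sufficiently large constant. Logarithms are binary. Put
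$$L=\frac{\log n}{\log(nT/f+\log n)},\qquad\text{so that }\ \tfrac13\le L\le\log n .$$

A *black-box simulation* accesses the transition function of the simulated algorithm as an oracle, with at most $2^n$ calls per node. Its computation, memory and coding are otherwise unrestricted. It must succeed with probability at least $2/3$. Section 2 gives the full model.

**Theorem 1 (crashes).** For $T\ge S_0$, the optimal number of rounds for black-box simulation of $T$-round algorithms under $f$ adaptive crashes is
$$\Theta\big(\min\{n,\ T\sqrt f,\ T^2L\}\big).$$

**Theorem 2 (bounded space).** Algorithms whose node states have $Sn$ words can be simulated under $f$ crashes in $O(STL)$ rounds. For $S_0\le S\le T$, every black-box simulation of such algorithms needs $\Omega(\min\{n,\ S\sqrt f,\ STL\})$ rounds.

**Theorem 3 (Byzantine faults).** For $\alpha<1/2$ and $T\ge S_0$, the optimal number of rounds for black-box simulation under $f$ adaptive Byzantine faults is $\Theta(\min\{n,Tf\})$.

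The upper bounds in these theorems are deterministic, make polynomially many oracle calls, and hold for all $T\ge1$.

**Theorem 4 (static crashes).** If the set of nodes that may crash is fixed before the execution, a randomized simulation succeeds with high probability in $O(T\log n)$ rounds.

For $f=\lfloor\alpha n\rfloor$ the comparison is as follows.

| Simulated algorithm | Previous bound [TC] | This paper |
|---|---|---|
| $T$ a large constant | $O(\log^2 n)$ | $\Theta(\log n/\log\log n)$ |
| $n^{\Omega(1)}\le T\le\sqrt n$ | $O(T^2\log n)$ | $\Theta(T^2)$ |
| Linear space, $S_0\le T\le\sqrt n$ | $O(T\log^2 n)$ | $\Theta\big(T\log n/\log(T+\log n)\big)$ |
| Linear space, $T\ge n^{\Omega(1)}$ | $O(T\log^2 n)$ | $O(T)$ |

Thus, with linearly many crashes and $T\ge\sqrt n$, no black-box compiler beats sending the whole input to every node. With linearly many Byzantine nodes, this is already so for constant $T$.

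On the positive side, consider deterministic constant-round algorithms, such as those for minimum spanning tree [N] and $(\Delta+1)$-coloring [CDP]. They now run in $O(\log n/\log\log n)$ rounds under $\alpha n$ crashes, and in $O(1)$ rounds under $n^{1-\varepsilon}$ crashes.

The lower bounds concern black-box simulation only. They do not exclude faster algorithms for particular problems, or compilers that exploit the internals of the transition function.

### Ideas and credit

The following heuristic explains the crash bound. A state may have $Tn$ words, so in $R$ rounds a node can collect only about $R/T$ states. The adversary can therefore erase all usable copies of some state with about $R/T$ crashes, and rebuilding it takes about $T$ rounds. It can do this in every simulated round until its budget runs out. This suggests $R\gtrsim T\min\{T,fT/R\}$, that is, $R\gtrsim\min\{T^2,T\sqrt f\}$.

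The main difficulty is to define a "usable copy" when messages are arbitrarily coded. Section 5 does this by considering everything a node could query after any short continuation of its view. Chained random-oracle calls and compression arguments were used for fault-free parallel lower bounds by Chung, Ho and Sun [CHS].

The upper bounds need no locally decodable codes, because a Reed–Solomon-coded message matrix can be transposed in $O(1)$ rounds without being decoded. This two-dimensional coding idea is familiar from secure and coded computation [BGW, FY, Sp]. The remaining difficulty is to divide the work optimally among nodes that disagree about who has crashed.

Factors of the form $L$, and the adversary that protects the least-covered tasks, come from the Do-All literature [KS, GRS]. Giving each worker a random task order is an idea of Anderson and Woll [AW]. Task completion was applied to clique simulation in [TC].

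## 2. Model and tools

Let $\beta=1-\alpha$. A *word* is an element of $\mathbb F=\mathbb F_{2^w}$, where $\log n\le w=O(\log n)$. In each round, each node computes and then sends at most one word to each node, including itself.

**The simulated algorithm.** We call its participants *processes*, and reserve *nodes* for the faulty network. Process $i\in[n]$ has an input $x_i\in\mathbb F^n$. Its states $\sigma_{i,t}$, outboxes $o_{i,t}\in\mathbb F^n$ and inboxes $m_{i,t}\in\mathbb F^n$ are given by $\sigma_{i,0}=0$, $m_{i,0}=x_i$, and
$$(\sigma_{i,t},o_{i,t})=\Phi(i,t,\sigma_{i,t-1},m_{i,t-1}),\qquad m_{j,t}[i]=o_{i,t}[j]$$
for *steps* $t=1,\dots,T+1$. Its output is $o_{i,T+1}$. As in [CFGS], any random bits of the simulated algorithm are part of the input.

The algorithm has *space* $S$ if its states lie in $\mathbb F^{Sn}$. We may always assume $S\le T+1$, by storing the past inboxes and recomputing the true state from them.

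**Faults.** A node that crashes in a round delivers an arbitrary subset of that round's messages and is silent afterwards. Until then it is *live*. Incompletely received multi-word messages are discarded. The between-round crashes of [CFGS] are a special case, and our crash lower bound uses only those. A Byzantine node behaves arbitrarily.

The adaptive adversary sees $\Phi$, the input, and the execution so far. It does not see future coins.

**Inputs and outputs.** These must be stored redundantly. Let $\kappa=\lceil\beta n\rceil$, so at least $\kappa$ nodes never crash. Split $a\in\mathbb F^n$ into $\ell=\lceil n/\kappa\rceil=O(1)$ pieces. Encode each piece with a Reed–Solomon code of dimension $\kappa$ and length $n$.

The *share* of node $v$ consists of the $v$-th symbols of these codewords. It equals $E_va$ for a fixed $\ell\times n$ matrix $E_v$, and any $\kappa$ shares determine $a$. Longer vectors are shared in blocks of $n$ words.

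Each node starts with its shares of all inputs. These can be produced from raw inputs in $O(1)$ fault-free rounds, as in [CS]. Each nonfaulty node must end with its shares of all outputs, so simulations compose. The lower bounds allow much more general conventions.

For Byzantine faults we take $\kappa=\lceil(1-2\alpha)n\rceil$ instead, so that $f$ wrong shares can be corrected.

In both fault models $O(n)$ rounds always suffice: every node broadcasts its input shares, decodes the whole input, and runs the algorithm locally.

**Transposition.** Let $M_t$ be the matrix with columns $o_{1,t},\dots,o_{n,t}$. Its rows are the inboxes $m_{j,t}$. Define the constant-size matrix
$$\tau_t(u,v)=E_uM_tE_v^{\top}.$$

**Lemma 5.** A node $u$ holding its shares of all $o_{i,t}$ can compute $\tau_t(u,v)$ for every $v$. A node $v$ that receives $\tau_t(u,v)$ from $\kappa$ nodes $u$ can compute its shares of all $m_{j,t}$.

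*Proof.* The shares held by $u$ form the matrix $E_uM_t$, which gives the first claim. The columns of $\tau_t(u,v)$ are $u$'s shares of the columns of $M_tE_v^\top$. So $v$ recovers $M_tE_v^\top$. The $j$-th column of its transpose $E_vM_t^\top$ is $E_vm_{j,t}$. ∎

**Expanders.** By [MSS, Theorem 1.1], for every $N$ and every $d\ge3$ there is a $d$-regular bipartite multigraph with $N$ vertices per side whose nontrivial eigenvalues have absolute value at most $2\sqrt{d-1}$. Fix one and call it $G(N,d)$.

For a set $X$ on one side and a vertex $v$ on the other, let $e(v,X)$ count the edges between them. Applying the eigenvalue bound to $\mathbf 1_X-\frac{|X|}{N}\mathbf 1$ gives
$$\sum_v\Big(e(v,X)-\frac{d|X|}{N}\Big)^2\le 4d|X|.\tag{1}$$

## 3. Simulation in $O(T\sqrt f)$ rounds

We run each process on a committee of about $\sqrt f$ nodes. If the whole committee crashes, every node adopts the process.

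Let $k=\lceil\sqrt f\rceil+2$. Place the processes and the nodes on the two sides of $G(n,k)$. The *committee* $C_i$ is the neighborhood of process $i$, so each node belongs to at most $k$ committees.

A process is an *orphan* once its whole committee has crashed. Let $F$ be the set of nodes that ever crash. Each orphan contributes at least $(\beta k)^2$ to (1) with $X=F$. Hence the number of orphans is at most
$$\frac{4f}{\beta^2k}=O(k).\tag{2}$$

### The protocol

The following labeled *items* may be sent from $u$ to $v$. Each occupies $O(1)$ words, including its label. The middle coordinate of the label is the item's *type*.

| Label | Item | Range |
|---|---|---|
| $(t,1,r)$ | $E_vo_{i,t}$, for the $r$-th process $i$ with $u\in C_i$ | $1\le t\le T+1$ |
| $(t,2,0)$ | $\tau_t(u,v)$ | $1\le t\le T+1$ |
| $(t,3,r)$ | $E_um_{i,t}$, for the $r$-th process $i$ with $v\in C_i$ | $0\le t\le T$ |
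| $(t,4,i)$ | $E_um_{i,t}$ | $0\le t\le T$ |

Labels are ordered lexicographically. Nodes keep everything they receive and make the following deductions whenever possible:

- they decode an inbox from $\kappa$ of its shares;
- they compute $o_{i,t}$ and all its shares from $m_{i,0},\dots,m_{i,t-1}$;
- they apply Lemma 5.

Time is divided into *slots* of $O(1)$ rounds. A slot starts with every node sending a heartbeat to every node. Node $u$ *suspects* $i$ in this slot if it receives no heartbeat from $C_i$.

An item is *eligible* if its sender can compute it and has not yet sent it on that link. An item labeled $(t,4,i)$ also requires that the sender suspects $i$. On each link, the sender transmits the eligible item with the smallest label, if there is one.

### Analysis

Call a slot *regular* if no process becomes an orphan during it. By (2), only $O(k)$ slots are irregular. In a regular slot, every node that survives the slot suspects exactly the current orphans.

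A label is *relevant* if it has type 1, 2 or 3, or if it is $(t,4,i)$ for a current orphan $i$. By (2), only $O(Tk)$ labels are ever relevant.

A label is *cleared* if every item with that label, between two currently live nodes, has been delivered. A cleared label stays cleared.

**Lemma 6.** A regular slot clears the smallest relevant label that is uncleared at its start.

*Proof.* Let $\lambda$ be that label, and let $t$ be its step. We first show that every live node $u$ can compute its items labeled $\lambda$. Recall that at least $\kappa$ nodes are live.

*Type 1.* Suppose $u\in C_i$. The type 3 labels of earlier steps are cleared. So $u$ knows $m_{i,0},\dots,m_{i,t-1}$, and hence $o_{i,t}$.

*Type 2.* Node $u$ needs $E_uo_{i,t}$ for every $i$. If $i$ is not an orphan, a live member of $C_i$ has delivered it, since the type 1 labels of step $t$ are cleared. If $i$ is an orphan, the labels $(t',4,i)$ with $t'<t$ are cleared, so $u$ computes $o_{i,t}$ itself.

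*Types 3 and 4.* For $t=0$ these items are input shares. For $t\ge1$ the label $(t,2,0)$ is cleared, and Lemma 5 applies.

Now consider a link between two nodes that survive the slot. The sender suspects exactly the orphans, so all its eligible items have relevant labels. All items on this link with relevant labels below $\lambda$ have been sent. Therefore the item labeled $\lambda$, if it exists and is unsent, is sent in this slot. ∎

It follows that $(T+1,2,0)$ is cleared within $O(Tk)$ slots. A node sends an item with this label only when it holds its shares of all outputs. Running for a fixed number $O(Tk)$ of slots thus completes the simulation in $O(T\sqrt f)$ rounds.

**Proof of Theorem 4.** Fix a constant $c>1$. Each node joins the committees of $k=\lceil c\beta^{-1}\ln n\rceil$ independent uniformly random processes, and broadcasts its choices in $k$ rounds. Afterwards all live nodes know one another's choices.

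A set of at least $\beta n$ nodes that never crash is fixed in advance. A given process is chosen by none of them with probability at most $(1-1/n)^{k\beta n}\le n^{-c}$. So with probability at least $1-n^{1-c}$ there are never any orphans. Run the protocol without type 4 items. By Lemma 6 it finishes in $O(T\log n)$ rounds. ∎

## 4. Simulation in $O(STL)$ rounds

This protocol stores every state in coded form and reassigns the work in each phase. The live nodes play the roles of $n$ virtual *workers*, and each worker follows a fixed list of tasks.

Set
$$K=\min\big\{n,\ \max\{nT/f,\sqrt{\log n}\}\big\},\qquad d=\lfloor K^{1/3}\rfloor,\qquad \delta=\frac{513}{\beta^2d}.$$
Then $\delta=o(1)$ and $\log(1/\delta)=\Omega(\log K)$. We also have
$$\frac{\log n}{\log K}\le3L,\qquad \frac{fK}{n}=O(TL).\tag{3}$$
The first bound holds because $nT/f+\log n\le K^3$. For the second, either $K\le nT/f$, or $K=\sqrt{\log n}\le\log n/\log K$.

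### 4.1 Assigning workers without agreement

The next lemma assigns workers to nodes so that the assignment barely changes when nodes slightly disagree about who is live.

**Lemma 7.** There are partial maps $\operatorname{host}_B:[n]\to B$, one for each $B\subseteq[n]$, with the following properties.

1. Each map assigns $O(1)$ workers to each node.
2. Suppose $A'\subseteq A$, $|A|\ge\beta n$ and $|A\setminus A'|\le n/d^3$. For all but $\delta n$ workers $j$, there is a node $v\in A'$ such that $\operatorname{host}_B(j)=v$ whenever $A'\subseteq B\subseteq A$.

*Proof.* Let $N=\lceil n/d\rceil$, so that $Nd\le2n$. Partition the nodes into $N$ *groups* and the workers into $N$ *batches*, all of size at most $d$. Connect batches to groups by $G(N,d)$.

Given $B$, call a group *strong* if it has at least $\beta d/4$ members in $B$. Call a batch *supported* if at least $\beta d/8$ of its edges lead to strong groups.

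Each supported batch deals its workers round-robin to those edges. Each strong group deals all its $d$ edges round-robin to its members in $B$. Composing the two assignments defines $\operatorname{host}_B$. A node receives at most $\lceil8/\beta\rceil\lceil4/\beta\rceil$ workers, which proves property 1.

Take $B=A$. The groups that are not strong contain at most $N\beta d/4\le\beta n/2$ members of $A$. So there are at least $\beta n/(2d)\ge\beta N/4$ strong groups.

Apply (1) to the set of strong groups. Each unsupported batch contributes at least $(\beta d/8)^2$, so there are at most $256N/(\beta^2d)$ such batches. They contain at most $512n/(\beta^2d)$ workers.

At most $n/d^3$ groups meet $A\setminus A'$. The batches adjacent to these groups contain at most $n/d$ workers.

Together these two exceptional sets contain at most $\delta n$ workers. The host of a worker depends only on the intersection of $B$ with the groups adjacent to its batch. For every other worker, the host is therefore defined, is the same for all $B$ between $A'$ and $A$, and lies in $A'$. ∎

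### 4.2 Task orders

**Lemma 8.** There are linear orders $\pi_1,\dots,\pi_n$ of $[n]$ with the following property. Let $U\subseteq[n]$ be nonempty, let $J\subseteq[n]$ have size at least $(1-\delta)n$, and put
$$U'=U\setminus\{\min\nolimits_{\pi_j}U:\ j\in J\}.$$
Then $|U'|\le\delta n$. If $|U|\le\delta n$, then also $|U'|\le\sqrt\delta\,|U|$.

*Proof.* Let $\pi_j$ start with $j$ and continue in uniformly random order, independently for each $j$. Then $U'\cap J=\emptyset$, which gives the first claim.

Fix $W\subseteq U$ with $|U|\le\delta n$ and $|W|>\sqrt\delta|U|$. For $j\notin U$, the elements $\min_{\pi_j}U$ are independent and uniform in $U$. The number of them lying in $W$ has mean at least $\sqrt\delta n/2$. By the Chernoff bound, it exceeds $\sqrt\delta n/4\ge\delta n$ except with probability $e^{-\sqrt\delta n/16}$.

There are at most $(2e/\delta)^{\delta n}$ pairs $(U,W)$, and $\delta\ln(2e/\delta)<\sqrt\delta/16$ for small $\delta$. So we can fix orders such that, for every such pair, more than $\delta n$ workers $j$ have $\min_{\pi_j}U\in W$. One of these workers lies in $J$, so $W\ne U'$. ∎

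The orders depend only on $n$ and $\delta$. Local computation is free in this model, so all nodes can find the same orders by exhaustive search.

### 4.3 The protocol

*Task* $(t,i)$ is to compute $(\sigma_{i,t},o_{i,t})$ and distribute its shares. The *list* of worker $j$ contains all tasks, sorted first by $t$ and then by $\pi_j$. Each node $v$ keeps a set $\mathrm{Done}_v$ of tasks, initially empty.

The protocol repeats the following *phase*. Each stage has a fixed length.

1. **Assign.** Every node sends a heartbeat to every node. Let $B_v$ be the set that $v$ hears from. For each worker $j$ with $\operatorname{host}_{B_v}(j)=v$, node $v$ picks the first task in $j$'s list outside $\mathrm{Done}_v$, if there is one.
2. **Read.** For each picked task $(t,i)$, node $v$ asks all nodes for their shares of $\sigma_{i,t-1}$ and $m_{i,t-1}$. It decodes the replies and applies $\Phi$.
3. **Write.** Node $v$ sends every node its shares of $\sigma_{i,t}$ and $o_{i,t}$.
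4. **Announce.** For each of its workers $j$, node $v$ broadcasts $j$ and the picked task. If nothing was picked, it names the last task of $j$'s list. A recipient adds to its Done set the *entire prefix* of $j$'s list ending at the named task.
5. **Transpose.** Each node $u$ takes the largest $t$, if any, for which it holds its shares of all $o_{i,t}$. It sends $t$ and $\tau_t(u,v)$ to every $v$. Recipients apply Lemma 5 when possible.

A node picks $O(1)$ tasks, so each link carries $O(S)$ words per phase. A phase therefore takes $O(S)$ rounds. Different nodes that execute the same task write identical shares.

**Lemma 9.** Every read by a live node succeeds, and the following invariants hold.

(a) If $(t,i)$ is in some Done set, every live node holds its shares of $\sigma_{i,t}$ and $o_{i,t}$.

(b) If, at the start of a phase, some Done set contains all tasks of steps $1,\dots,t$, then every live node holds its shares of all $m_{i,t}$.

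*Proof.* We use induction on phases. The data for step $0$ are available initially.

A node picks $(t,i)$ only if its Done set contains all earlier steps. By (a) and (b), at least $\kappa$ nodes answer its read, so the read succeeds.

A node that sends any announcement has completed its write stage. The other tasks in the announced prefix were already in its Done set. This preserves (a).

For (b), consider the first phase in which some Done set comes to contain all tasks of steps $1,\dots,t$. No task of a later step has been picked yet. By (a), every live node holds its shares of all $o_{i,t}$. So in stage 5 of this phase every live node transposes step $t$, and Lemma 5 gives (b). ∎

### 4.4 Counting phases

Call a phase *calm* if at most $n/d^3$ nodes crash during it. By (3), at most $fd^3/n=O(TL)$ phases are not calm.

At the start of a phase, let $t$ be the smallest step for which
$$U=\{i:\ (t,i)\notin\mathrm{Done}_v\text{ for some live }v\}$$
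is nonempty. For a fixed $t$, this set never grows. If there is no such step, the simulation is complete by Lemma 9(a).

Suppose the phase is calm. Let $A$ and $A'$ be the sets of live nodes at its start and end. Every $v\in A'$ has $A'\subseteq B_v\subseteq A$. By Lemma 7, there is a set $J$ of at least $(1-\delta)n$ workers, each of which is played by a node that survives the phase.

Fix $j\in J$, played by such a node $v$. Every task before $(t,\min_{\pi_j}U)$ in $j$'s list is in $\mathrm{Done}_v$. So $v$ announces a prefix containing that task, and the announcement reaches all live nodes. Hence $\min_{\pi_j}U$ leaves $U$.

By Lemma 8, the first calm phase of step $t$ reduces $|U|$ to at most $\delta n$. Each later calm phase multiplies $|U|$ by at most $\sqrt\delta$. So each step uses
$$O\Big(1+\frac{\log n}{\log(1/\delta)}\Big)=O(L)$$
calm phases.

A fixed number $O(TL)$ of phases therefore suffices, for a total of $O(STL)$ rounds. This proves the upper bound in Theorem 2. Taking $S=T+1$, and combining with Section 3 and the $O(n)$-round protocol, proves the upper bound in Theorem 1.

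## 5. The lower bound for crashes

Let $S_0\le S\le T$, and put
$$s=\lfloor S/2\rfloor,\qquad h=\lfloor s/35\rfloor,\qquad D=\lfloor T/10\rfloor .$$
We take $S_0$ large enough that $h\ge\ell$.

We prove the bound under more permissive conventions than those of Section 2.

- Each node may start with an arbitrary function of the whole input $x$, of length $hn$ words.
- Nodes may toss private and shared coins.
- The answer may be computed from the nodes' final strings by any fixed function that makes no oracle calls. A crashed node contributes no string.

### 5.1 The hard algorithm

Use $G(n,s)$ to associate with each $i$ a list of $s$ input rows $x_a$. Their concatenation is the *block* $z_i\in\mathbb F^{sn}$.

Let $\Gamma(I)$ be the set of rows used by the blocks indexed by $I$. If $s|I|\le n$, then (1) gives
$$\sum_a e(a,I)^2\le 4s|I|+s^2|I|^2/n\le5s|I|.$$
Since $\sum_ae(a,I)=s|I|$, the Cauchy–Schwarz inequality yields
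$$|\Gamma(I)|\ge s|I|/5.\tag{4}$$

For a function $H:[D]\times[n]\times\mathbb F^{2n}\times\mathbb F^{sn}\to\mathbb F^{2n}$, define
$$y_0=0,\qquad q_{t,i}=(t,i,y_{t-1},z_i),\qquad y_t=\sum_{i=1}^nH(q_{t,i}).$$
The required answer is $y_D$. We call $q_{t,1},\dots,q_{t,n}$ the *points of level* $t$.

A fault-free algorithm computes $y_D$ as follows.

1. In one round, each process $j$ learns $x_a[j]$ for all $a$.
2. In $s$ more rounds, each process $i$ learns $z_i$, one row per round.
3. For each level $t$, process $i$ evaluates $H(q_{t,i})$ and sends coordinates $2j-1$ and $2j$ to process $j$. Process $j$ adds them up and broadcasts the two sums. This takes four rounds per level.

Processes 1 and 2 output the two halves of $y_D$. The algorithm uses $1+s+4D\le T$ rounds and space at most $s+6\le S$.

Each evaluation of its transition function needs at most one evaluation of $H$. We may therefore give the nodes direct access to $H$, with at most $2^n$ calls each. By truncation, this limit holds on every possible sequence of received messages, whether or not it arises in an execution.

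We choose $H$ and $x$ independently and uniformly at random.

### 5.2 A node can be close to only a few blocks

Let $P\ge1$ be an integer with $Ps\le n$, and consider a simulation with fewer than $Ph$ rounds. Count its final local computation as one more round, and pad it to $P$ *windows* of $h$ rounds. Let $\omega_p$ denote all coins tossed in window $p$.

A node's *view* consists of its initial string and the messages it has received. Its behavior is determined by its view, $H$ and the coins. One round has at most $(2^w+1)^n\le2^{2nw}$ possible inboxes. So at the start of window $p$ a node has at most $2^{2hnwp}$ possible views.

Fix a node $v$ and any such view $\xi$. Run $v$ from $\xi$ through window $p$ on *every* possible sequence of incoming messages. Let $Z_p(v,\xi)$ be the set of last arguments of all the calls it makes in that window. Then
$$|Z_p(v,\xi)|\le2^{n+2hnw}.$$

With $H,\omega_1,\dots,\omega_{p-1}$ fixed, call $z$ *likely* for $(v,p,\xi)$ if
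$$\Pr_{\omega_p}[z\in Z_p(v,\xi)]\ge n^{-4}.$$
At most $n^42^{n+2hnw}$ strings are likely.

Let $Y_p(v,\xi)$ be the set of strings that are likely in some window $p'\le p$, for the corresponding prefix of $\xi$. Then
$$|Y_p(v,\xi)|\le n^52^{n+2hnw}\le2^{3hnw}.\tag{5}$$
For a fixed $\xi$, this set does not depend on $x$.

In an execution, say that $v$ is *near* $i$ in window $p$ if $z_i\in Y_p(v,\xi)$, where $\xi$ is its actual view at the start of that window. The adversary can determine this at the start of the window. Once a node is near $i$, it stays near $i$.

**Lemma 10.** For every adversary, the following hold with probability $1-o(1)$.

(a) In each window $p$, each node is near fewer than $p$ indices.

(b) A node that follows the protocol calls $H$ with last argument $z_i$ only in windows in which it is near $i$.

*Proof.* For (a), fix $H$ and all coins. Fix also $v,p,\xi$ and a set $I$ of $p$ indices. The tuple $(z_i)_{i\in I}$ determines all rows in $\Gamma(I)$. By (4) and (5),
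$$\Pr_x\big[z_i\in Y_p(v,\xi)\text{ for all }i\in I\big]\le2^{3hnwp}\,2^{-snwp/5}.$$

There are at most $2^{2hnwp}$ views $\xi$, and at most $n^{p+1}\le2^{hnwp}$ pairs $(v,I)$. Since $s\ge35h$, the union bound gives failure probability at most
$$\sum_{p\ge1}2^{(6h-s/5)nwp}\le\sum_{p\ge1}2^{-hnwp}=o(1).$$
This covers all possible views, so it does not matter how the actual view depends on $x$.

For (b), condition on everything before window $p$. If $v$ is not near $i$, then $z_i\in Z_p(v,\xi)$ with probability less than $n^{-4}$. This set includes the last arguments of the calls made under whichever messages actually arrive. A union bound over the at most $n^3$ triples $(v,i,p)$ finishes the proof. ∎

### 5.3 Levels cannot be skipped

The adversary's choices will depend on $H$, so the crashes might reveal information about $H$. We handle this with a union bound over all crash patterns.

A *schedule* specifies, for each node, the window at whose start it crashes, or that it never crashes. There are at most $(n+1)^n$ schedules. Order the calls of an execution by round, then by node, then by local order.

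**Lemma 11.** With probability $1-o(1)$, the following hold for all schedules simultaneously.

(a) No point of level $t+1$ is queried before all points of level $t$ have been queried.

(b) The answer equals $y_D$ only if all points of level $D$ have been queried.

*Proof.* Fix $x$, the coins and a schedule. The whole execution is then a deterministic oracle algorithm making at most $n2^n$ calls. Call the third arguments of these calls, together with the final answer, its *guesses*.

Fix $t$ and $i$. The point $q_{t,i}$ is determined by the values of $H$ with first argument less than $t$. Condition on those values, and then on all remaining values except $H(q_{t,i})$.

Now $y_t$ is uniform in $\mathbb F^{2n}$, while all guesses made before the first query to $q_{t,i}$ are fixed. (If $q_{t,i}$ is never queried, all guesses are fixed.) So one of these guesses equals $y_t$ with probability at most $(n2^n+1)2^{-2nw}$.

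Any violation of (a) or (b) gives such a guess, for some schedule and some $(t,i)$. The total probability is at most
$$(n+1)^n\,n^2\,(n2^n+1)\,n^{-2n}=o(1).\qquad∎$$

### 5.4 The adversary

Set
$$P=\max\Big\{1,\ \Big\lfloor\tfrac1{200}\min\{n/S,\sqrt f,TL\}\Big\rfloor\Big\},\qquad b=\Big\lceil\frac{nP^2}{f}\Big\rceil,\qquad\Lambda=\Big\lfloor\frac{\log n}{\log b}\Big\rfloor .$$
We have $Ps\le n$ and $P^2\le f<n$. Hence $2\le b\le n$ and $\Lambda\ge1$. Since $P\le T\log n$,
$$b\le2(n/f)T^2\log^2n\le(nT/f+\log n)^5 .$$
Thus $\Lambda\ge L/10$. Together with $D\ge T/20$, this gives
$$D\Lambda\ge P.\tag{6}$$

Group the windows into consecutive *epochs* of $\Lambda$ windows, where the last epoch may be shorter. By (6), there are at most $D$ epochs.

At the start of each epoch, the adversary sets $I=\{1,\dots,b^\Lambda\}\subseteq[n]$. At the start of each window, it does the following.

1. Split $I$ into $b$ equal parts.
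2. Replace $I$ by a part that minimizes the number of live nodes near some index in it.
3. Crash those nodes, provided there are at most $f/P$ of them.

The adversary crashes at most $f$ nodes in total.

Assume the events of Lemmas 10 and 11. Each node is near indices in fewer than $P$ parts. So the chosen part has at most $nP/b\le f/P$ near nodes, and step 3 always crashes all of them.

Let $i_t$ be an index that remains in $I$ at the end of epoch $t$. In every window of that epoch, no node left live is near $i_t$. By Lemma 10(b), $q_{t,i_t}$ is not queried during epoch $t$.

We claim that $q_{t,i_t}$ is not queried before epoch $t$ either. For $t=1$ this is clear. For $t>1$, induction shows that $q_{t-1,i_{t-1}}$ is still unqueried at the end of epoch $t-1$. By Lemma 11(a), no point of level $t$ has been queried by then.

Apply this to the last epoch. Some point of some level $t\le D$ is never queried. By repeated use of Lemma 11(a), some point of level $D$ is never queried. By Lemma 11(b), the answer is wrong.

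The simulation therefore fails with probability $1-o(1)$. By averaging, it does so for some fixed $H$ and $x$. Every correct simulation must use at least
$$Ph=\Omega\big(\min\{n,\ S\sqrt f,\ STL\}\big)$$
rounds. This completes the proof of Theorem 2. Taking $S=T$ completes the proof of Theorem 1. ∎

**Remark.** By Lemma 10(a), no node is near any index in the first window, so the adversary needs no crashes there. The lower bound thus also holds with raw inputs and $h=\Omega(S)$ guaranteed fault-free initial rounds, which is the input convention of [CS].

## 6. Byzantine faults: proof of Theorem 3

**Upper bound.** Let $C_i=\{i,\dots,i+2f\}$, with indices modulo $n$. Each node belongs to $2f+1$ committees, and each committee has an honest majority. Members of $C_i$ keep the state of process $i$. Step $t$ is simulated as follows.

1. Every node sends its share of $m_{i,t-1}$ to the members of $C_i$. Honest members correct the at most $f$ wrong shares and apply $\Phi$.
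2. Every member of $C_i$ sends $E_vo_{i,t}$ to every node $v$, which takes the majority value.
3. The nodes transpose as in Lemma 5, again correcting at most $f$ wrong shares.

By induction, honest nodes hold correct shares and states after every step. Each step takes $O(f)$ rounds. Together with the $O(n)$-round protocol, this gives $O(\min\{n,Tf\})$.

**Lower bound.** Use Sections 5.1 and 5.2 with $S=T$ and
$$P=\max\{1,\ \lfloor\min\{n/s,\ f/10\}\rfloor\}.$$
Suppose a correct simulation uses fewer than $Ph$ rounds.

Choose $H$, $x$ and an index $i\in[n]$ independently and uniformly. Obtain $H'$ from $H$ by resampling its value at $q_{D,i}$. The correct answers for $H$ and $H'$ differ with probability $1-2^{-2nw}$.

Let $\mathcal E$ be the fault-free execution with oracle $H$. It is independent of $i$. On the event of Lemma 10(a), the expected number of nodes that are ever near $i$ in $\mathcal E$ is at most $P-1\le f/10$. By Markov's inequality, this number is at most $f$ with probability at least $0.9-o(1)$.

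Let $\mathcal E'$ be the execution with oracle $H'$, the same input and coins, and the following adversary. At the start of each window, it corrupts the nodes that are near $i$ in $\mathcal E$, as long as its budget permits. It can identify them from $H$, $x$ and the past coins. Corrupted nodes follow the protocol, but use $H$ in place of $H'$.

With probability at least $0.9-o(1)$, the budget suffices, Lemma 10(b) holds in $\mathcal E$, and the correct answers differ. In that case, every query to $q_{D,i}$ in $\mathcal E$ is made by a node that is already corrupted in $\mathcal E'$. The two oracles agree everywhere else. By induction on rounds, the two executions have the same messages and final strings, so one of them gives a wrong answer.

The two error probabilities therefore sum to at least $0.9-o(1)$, although each is at most $1/3$. This contradiction shows that at least $Ph=\Omega(\min\{n,Tf\})$ rounds are necessary. ∎
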